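\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ux}{\underline{x}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cs}{\mathscr{C}^T}
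\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Gs}{\mathscr{G}}

\title{A full large deviation principle for Riesz-type diffusive flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Brownian particles on $\T^d$ that repel each other through the periodic Riesz potential $|x|^{-s}$ in the mean-field scaling. For $0<s<d-2$, Hess-Childs proved a large deviation upper bound for the empirical trajectory, and a lower bound restricted to trajectories with extra Sobolev regularity. We prove a full large deviation principle (LDP), with an explicit good rate function, for every $s\in(0,d-2)$ when $d\leq19$, and in every dimension when in addition $s\leq4$ or $s\geq d-4$. The LDP also holds for the Coulomb interaction in dimension three. The initial configurations need only converge weakly with bounded energy. The proof rests on a pointwise estimate that bounds the concentration of a measure by the force it exerts on itself.
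\end{abstract}

\section{Introduction}

This paper concerns the probability of atypical evolutions of the system
\begin{equation}\label{eq:SDE}
\mathrm{d}x_i^t=-\frac1N\sum_{j\neq i}\nabla\g(x_i^t-x_j^t)\dd t+\sqrt{2\sigma}\dd w_i^t,\qquad 1\leq i\leq N,
\end{equation}
started from a deterministic configuration $\ux_N^0\in(\T^d)^N$. Here $\sigma>0$, the $w_i$ are independent Brownian motions, and $\g$ is the periodic Riesz potential with singularity $|x|^{-s}$. We always assume that
\begin{equation}\label{eq:range}
0<s<d-2\qquad\text{or}\qquad(d,s)=(3,1),
\end{equation}
and call the second alternative the \emph{Coulomb case}. Fix $T>0$ and let $\mu_N$ be the trajectory $t\mapsto\frac1N\sum_i\delta_{x_i^t}$. Our main result is that, if
\begin{equation}\label{eq:P}
d\leq19\qquad\text{or}\qquad\min(s,d-s)\leq4,
\end{equation}
and $\mu_N^0$ converges with bounded energy to a bounded density $\gamma$, then
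\[
-\inf_{B^\circ}J_\gamma\leq\liminf_{N\to\infty}\frac1N\log\P(\mu_N\in B)\leq\limsup_{N\to\infty}\frac1N\log\P(\mu_N\in B)\leq-\inf_{\overline B}J_\gamma
\]
for every Borel set $B\subset C([0,T],\Pc(\T^d))$. The good rate function $J_\gamma$, defined in \eqref{eq:J}, is the Dawson--G\"artner action on trajectories of finite dissipation.

\subsection{Background}

For regular interactions the LDP is due to Dawson and G\"artner \cite{DG}; see \cite{BDF} for a proof by stochastic control and \cite{HHMT} for singularities weaker than logarithmic. Logarithmic interactions in dimensions one and two are treated in \cite{GZ,Fon,CG}. For Riesz interactions the law of large numbers is well understood through the modulated energy and modulated free energy methods \cite{Ser,RS,BJW}. Li and Liu \cite{LL} recently gave a compactness proof of it for three-dimensional Coulomb particles. Full LDPs are also known for some Dean--Kawasaki equations \cite{FG}, including the two-dimensional one with Coulomb interaction \cite{Ji}. These last results concern stochastic PDEs rather than particles.

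The closest earlier work, and to our knowledge the only one on the large deviations of \eqref{eq:SDE} with $s>0$, is that of Hess-Childs \cite{HC}. For $0\leq s<d-2$ and initial data with vanishing modulated energy, \cite[Theorem 1.3]{HC} gives an upper bound with a rate function $I_\gamma$. It gives the matching lower bound on the class
\[
\mathscr{A}=\Big\{\mu:\ |\nabla|^{\frac{1+s-d}{2}}\mu\in L^3\big([0,T],L^{\frac{6d}{3d-s-1}}(\T^d)\big)\Big\}.
\]
This is a full LDP for $s=0$. For every $s>0$ a gap between the two bounds remained.

The gap is related to a problem in harmonic analysis. Energy dissipation controls the force $\nabla\g*\mu$ in $L^2(\mu)$. To mollify a trajectory without raising its cost, one would like to control $|\nabla\g|*\mu$ in $L^2(\mu)$. This amounts to bounding a Wolff energy by the $(s+1)$-dimensional Riesz transform. Such bounds are known for transforms of dimension in $(0,1)$ \cite{MPV} or in $(d-1,d)$ \cite{JNRT}. We know of none in the range $1<s+1\leq d-1$ needed here. We prove a weaker estimate, and construct an approximation for which it suffices.

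\subsection{Setup}

We write $|x-y|$ for the distance on $\T^d=\R^d/\mathbb{Z}^d$. We give $\Pc(\T^d)$ the Wasserstein-1 metric $d_1$, and $\Cs:=C([0,T],\Pc(\T^d))$ the uniform metric. The potential $\g$ is the zero-mean solution of $(-\Delta)^{(d-s)/2}\g=\mathsf{c}_{d,s}(\delta_0-1)$. It is smooth off the origin, and $\mathsf{c}_{d,s}>0$ is chosen so that $\g-|x|^{-s}$ is smooth on $B_{1/4}(0)$; see \cite[Section 1.2]{HC}. In particular
\begin{equation}\label{eq:lap}
|\nabla\g(x)|\leq C|x|^{-s-1},\qquad-\Delta\g(x)=s(d-2-s)|x|^{-s-2}+O(1)\qquad(x\neq0).
\end{equation}
The energy of a configuration is $H_N(\ux_N):=N^{-2}\sum_{i\neq j}\g(x_i-x_j)$. For $\mu\in\Pc(\T^d)$ set
\[
F_\mu:=-\nabla\g*\mu,\qquad G_\mu:=|\cdot|^{-s-1}*\mu,\qquad W_\mu(x):=\sup_{r>0}\frac{\mu(B_r(x))}{r^{s+2}},
\]
and let $\Dc(\mu):=\mathsf{c}_{d,s}\|\mu\|_{\dot H^{1+(s-d)/2}}^2$ be the Riesz enstrophy. The force $F_\mu$ is defined wherever $G_\mu$ is finite, and
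\begin{equation}\label{eq:W}
|F_\mu|\leq CG_\mu\leq CW_\mu,\qquad\int W_\mu\dd\mu\leq C(1+\Dc(\mu)).
\end{equation}
For $s<d-2$ the last bound follows from \eqref{eq:lap} and $\Dc(\mu)=\iint(-\Delta\g)(x-y)\dd\mu\dd\mu$. In the Coulomb case $\Dc(\mu)=\mathsf{c}_{3,1}\|\mu-1\|_{L^2}^2$, and it follows from the Hardy--Littlewood maximal inequality.

For $\mu\in\Cs$ let $\|\cdot\|_\mu$ be the norm of $L^2(\mathrm{d}\mu^t\dd t)$. Define
\[
\Fs:=\Big\{\mu\in\Cs:\ \mu^0=\gamma,\ \int_0^T\Dc(\mu^t)\dd t<\infty,\ \|F_\mu\|_\mu<\infty\Big\},\qquad\Gs:=\big\{\mu\in\Cs:\ \|G_\mu\|_\mu<\infty\big\}.
\]
The two quantities in the definition of $\Fs$ are the two terms in the energy dissipation of the McKean--Vlasov equation. Whenever $G_\mu\in L^1(\mathrm{d}\mu^t\dd t)$ and $\phi\in C^\infty([0,T]\times\T^d)$, put
\[
L(\mu,\phi):=\langle\mu^T,\phi^T\rangle-\langle\mu^0,\phi^0\rangle-\int_0^T\big\langle\mu^t,\partial_t\phi^t+\sigma\Delta\phi^t+F_{\mu^t}\cdot\nabla\phi^t\big\rangle\dd t
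\]
and $S(\mu,\phi):=L(\mu,\phi)-\sigma\|\nabla\phi\|_\mu^2$. The rate function is
\begin{equation}\label{eq:J}
J_\gamma(\mu):=\begin{cases}\sup_\phi S(\mu,\phi)&\mu\in\Fs,\\+\infty&\text{otherwise.}\end{cases}
\end{equation}
If $\sup_\phi S(\mu,\phi)<\infty$, the Riesz representation theorem gives a vector field $b$ such that
\begin{equation}\label{eq:mve}
\partial_t\mu-\sigma\Delta\mu+\nabla\cdot\big((F_\mu+b)\mu\big)=0
\end{equation}
in distributions and $\sup_\phi S(\mu,\phi)=\frac1{4\sigma}\|b\|_\mu^2$.

\subsection{Main results}

The following assumption is in force throughout.

\begin{assumption}\label{ass}
$\gamma\in\Pc(\T^d)\cap L^\infty(\T^d)$, $\mu_N^0\to\gamma$ weakly, and $\sup_NH_N(\ux_N^0)<\infty$.
\end{assumption}

\begin{theorem}\label{thm:LDP}
Let $(d,s)$ satisfy \eqref{eq:range}.
\begin{enumerate}
\item\label{it:upper} For every closed $E\subset\Cs$,
\[\limsup_{N\to\infty}\frac1N\log\P(\mu_N\in E)\leq-\inf_EJ_\gamma.\]
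\item\label{it:partial} For every open $O\subset\Cs$,
\[\liminf_{N\to\infty}\frac1N\log\P(\mu_N\in O)\geq-\inf_{O\cap\Gs}J_\gamma.\]
\item\label{it:full} If \eqref{eq:P} holds, then $J_\gamma$ has compact sublevel sets and, for every open $O\subset\Cs$,
\[\liminf_{N\to\infty}\frac1N\log\P(\mu_N\in O)\geq-\inf_OJ_\gamma.\]
\end{enumerate}
\end{theorem}

\begin{remark}
Let $s<d-2$. The hypothesis on the initial data in \cite{HC} implies Assumption~\ref{ass}, and our $S$ is the functional used there. By definition $I_\gamma\geq J_\gamma$ on $\Fs$. Under \eqref{eq:P}, the upper bound of \cite{HC} and Item~\ref{it:full} give $I_\gamma\leq J_\gamma$ everywhere. So the two functions agree on $\Fs$, and the true rate is infinite off $\Fs$. We do not decide whether $I_\gamma$ can be finite off $\Fs$.
\end{remark}

\begin{remark}
The natural goal is a full LDP for all $0<s<d-2$. We fall short of it when $d\geq20$ and $4<s<d-4$. Condition \eqref{eq:P} is used only in Lemma~\ref{lem:mono}. Item~\ref{it:full} holds for every pair in \eqref{eq:range} for which the static estimate \eqref{eq:decay} below is true.
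\end{remark}

To state that estimate, let $k_r(x):=\big(r^2+\sum_{i=1}^d\sin^2(\pi x_i)\big)^{-(s+1)/2}$ for $0<r\leq1$. This smooth kernel is comparable to $(r+|x|)^{-s-1}$, and $|\nabla k_r|\leq Ck_r/r$. Given $\mu\in\Pc(\T^d)$, define
\[
\lambda_\mu(x,r):=r\,(k_r*\mu)(x),\qquad P_r\phi:=\frac{k_r*(\phi\mu)}{k_r*\mu},\qquad M\phi:=\sup_{0<r\leq1}P_r|\phi|.
\]
Thus $\lambda_\mu(x,r)$ is the density ratio $r^{-s}\mu(B_r(x))$ with a tail added, and $P_r$ is a $\mu$-average at scale $r$.

\begin{theorem}\label{thm:decay}
Assume \eqref{eq:range} and \eqref{eq:P}. There are $A\geq8$ and $C$, depending only on $d$ and $s$, with the following property. If $\mu\in\Pc(\T^d)$ and $\int G_\mu\dd\mu<\infty$, then for all $x\in\T^d$ and $0<r\leq\frac1{16}$,
\begin{equation}\label{eq:decay}
\lambda_\mu(x,r/A)\leq\tfrac14\lambda_\mu(x,r)+Cr\big(1+P_r|F_\mu|(x)\big).
\end{equation}
\end{theorem}

\begin{remark}
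Iteration gives $\mu(B_r(x))\leq Cr^{s+\delta}(1+MF_\mu(x))$ with $\delta=\log4/\log A$. Our argument needs $\delta>0$, but any positive $\delta$ will do.
\end{remark}

\subsection{Overview}

\subsubsection{Controlled systems}
Items~\ref{it:upper} and~\ref{it:partial} follow a standard scheme \cite{KO,BDF}. Conditioning \eqref{eq:SDE} on an event of probability $e^{-O(N)}$ adds a control of bounded mean square, and the limits of controlled systems lie in $\Fs$. As in \cite{LL}, we keep the squared force in the energy balance and pass it to the limit by duality. For the lower bound we tilt by a regular drift, identify the limit by uniqueness, and mollify to reach $\Gs$.

\subsubsection{Density decay}
Theorem~\ref{thm:decay} comes from testing the force against two vector fields. The field $x/|x|^s$ gives a nonlocal analogue of the monotonicity formula for stationary varifolds \cite{All}. Localizing it produces an error of the size of the local energy. An optimal transport map, used as a second test field, bounds that energy by the mass and the force.

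\subsubsection{Approximating sequences}
To pass from $\Fs$ to $\Gs$, we smear the mass near $x$ at the scales where $\lambda_\mu(x,\cdot)$ is large and fails to decay. At these scales \eqref{eq:decay} shows that the force is already large, and this pays for the smearing. The construction is in the spirit of the Calder\'on--Zygmund decomposition for non-doubling measures \cite{Tol}. We replace its stopping time by differentiable weights, so that the new trajectory has finite kinetic energy.

\subsubsection{Layout of paper}
Section~\ref{sec:energy} contains the a priori bounds and Section~\ref{sec:upper} the upper bound. Section~\ref{sec:mf} treats regular drifts. Theorem~\ref{thm:decay} is proved in Section~\ref{sec:decay}, apart from the monotonicity inequality, which is left to Appendix~\ref{app}. Section~\ref{sec:lower} completes the proof of Theorem~\ref{thm:LDP}.

\subsection{Notation}
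\begin{itemize}
\item Constants $c,C>0$ may depend on $d,s,\sigma,T$ and the bounds in Assumption~\ref{ass}. In Section~\ref{sec:decay} and Appendix~\ref{app} they depend only on $d$ and $s$.
\item $\Phi^t$ is the kernel of $e^{\sigma t\Delta}$ on $\T^d$, and $h_\eps:=\Phi^\eps*h$.
\item $M$ is dominated by the centered maximal operator of $\mu$. It is therefore bounded on $L^2(\mu)$, uniformly in $\mu$ \cite[Theorem 2.19]{Mat}.
\item For a measure $\rho\geq0$ and a scalar or vector measure $\mathbf m$, let $\Bc(\mathbf m|\rho):=\int|\mathrm{d}\mathbf m/\mathrm{d}\rho|^2\dd\rho$ if $\mathbf m\ll\rho$, and $+\infty$ otherwise. This functional is weakly lower semicontinuous. By Cauchy--Schwarz, for kernels $Z$ and $K\geq0$,
\begin{equation}\label{eq:B}
\Bc\Big(\sum_j\mathbf m_j\Big|\sum_j\rho_j\Big)\leq\sum_j\Bc(\mathbf m_j|\rho_j),\qquad\Bc(Z*\mathbf m|K*\rho)\leq\Bc(Z|K)\,\Bc(\mathbf m|\rho).
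\end{equation}
\end{itemize}

\section{Existence and energy bounds}\label{sec:energy}

Write $F_i:=-\frac1N\sum_{j\neq i}\nabla\g(x_i-x_j)$. A \emph{controlled system} is a solution without collisions of
\[
\mathrm{d}x_i^t=(F_i^t+b_i^t)\dd t+\sqrt{2\sigma}\dd w_i^t,
\]
started from $\ux_N^0$, where the $b_i$ are progressively measurable. Let $s_*:=s+2$ if $s<d-2$, and $s_*:=2$ in the Coulomb case. In both cases $s_*\geq s+1$. Set
\[
\alpha_N:=\int_0^T\Big(\frac1N\sum_i|F_i^t|^2+\frac1{N^2}\sum_{i\neq j}|x_i^t-x_j^t|^{-s_*}\Big)\dd t,\qquad\beta_N:=\int_0^T\frac1N\sum_i|b_i^t|^2\dd t.
\]
The next statement is a variant of \cite[Proposition 2.3]{HC}.

\begin{proposition}\label{prop:energy}
The system \eqref{eq:SDE} has a unique strong solution, and almost surely no collision occurs. Every controlled system satisfies $\E\alpha_N\leq C(1+\E\beta_N)$.
\end{proposition}

\begin{proof}
For small $\delta$, let $\tau_\delta$ be the first time two particles are at distance $\delta$, and let $\tau:=\tau_\delta\wedge T$. Since $\nabla_{x_i}H_N=-\frac2NF_i$ and $-2F_i\cdot(F_i+b_i)\leq|b_i|^2-|F_i|^2$, It\^o's formula gives
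\[
\E H_N(\ux_N^\tau)+\E\int_0^\tau\Big(\frac1N\sum_i|F_i|^2+\frac{2\sigma}{N^2}\sum_{i\neq j}(-\Delta\g)(x_i-x_j)\Big)\dd t\leq H_N(\ux_N^0)+\E\beta_N.
\]
Both $\g$ and $-\Delta\g$ are bounded below off the origin. For the local solution of \eqref{eq:SDE} we obtain $\P(\tau_\delta\leq T)\leq CN^2\delta^s$, so that solution is global. Letting $\delta\to0$ bounds the first term of $\alpha_N$. By \eqref{eq:lap} it also bounds the second when $s<d-2$.

In the Coulomb case we use a logarithmic test function, as in \cite{LL}. Let $\tilde\g$ be even, smooth off the origin, and equal to $-\log|x|$ near it. Then $-C\leq\tilde\g\leq\g+C$, $|\nabla\tilde\g|\leq C/|x|$, and $-\Delta\tilde\g\geq|x|^{-2}-C$. It\^o's formula for $N^{-2}\sum_{i\neq j}\tilde\g(x_i-x_j)$ yields
\[
\E\int_0^\tau\frac1{N^2}\sum_{i\neq j}\frac{\mathrm{d}t}{|x_i-x_j|^2}\leq C+C\,\E\int_0^\tau\frac1{N^2}\sum_{i\neq j}\frac{|F_i+b_i|}{|x_i-x_j|}\dd t.
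\]
Apply Young's inequality and let $\delta\to0$.
\end{proof}

We also need the usual Fisher information bound.

\begin{lemma}\label{lem:fisher}
Let $\mu\in\Cs$ satisfy $\mu^0=\gamma$ and $\partial_t\mu-\sigma\Delta\mu+\nabla\cdot(u\mu)=0$, with $\|u\|_\mu<\infty$. Then every $\mu^t$ has a density, and $\nabla\mu=\zeta\mu$ for a vector field $\zeta$ with $\|\zeta\|_\mu<\infty$.
\end{lemma}

\begin{proof}
The function $\mu_\eps$ is smooth in space and positive. By Young's inequality and \eqref{eq:B},
\[
\frac{\mathrm{d}}{\mathrm{d}t}\int\mu_\eps\log\mu_\eps+\frac\sigma2\Bc(\nabla\mu_\eps|\mu_\eps)\leq\frac1{2\sigma}\Bc\big((u\mu)_\eps|\mu_\eps\big)\leq\frac1{2\sigma}\int|u|^2\dd\mu^t.
\]
Integrate in time. The initial entropy is at most $\log\|\gamma\|_{L^\infty}$, so both claims follow by lower semicontinuity as $\eps\to0$.
\end{proof}

\section{Upper bound}\label{sec:upper}

\subsection{Limits of controlled systems}

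\begin{proposition}\label{prop:limit}
Consider controlled systems along a sequence $N\to\infty$, with $\sup_N\E\beta_N<\infty$. Then $(\mu_N,\beta_N)$ is tight in $\Cs\times[0,\infty)$, and every limit in law $(\mu,\beta)$ almost surely satisfies
\[\mu\in\Fs,\qquad J_\gamma(\mu)\leq\frac\beta{4\sigma}.\]
If $b_i^t=b^t(x_i^t)$ for a fixed $b\in L^2([0,T],C^0(\T^d))$, then $\mu$ almost surely solves \eqref{eq:mve} with this $b$.
\end{proposition}

\begin{proof}
We have
\[d_1(\mu_N^t,\mu_N^{t'})\leq C(\alpha_N+\beta_N)^{1/2}|t-t'|^{1/2}+\frac CN\sum_i|w_i^t-w_i^{t'}|.\]
By Proposition~\ref{prop:energy}, the $\frac14$-H\"older seminorm of $\mu_N$ has bounded expectation, and $(\mu_N,\alpha_N,\beta_N)$ is tight. By Skorokhod's theorem we may assume that a subsequence converges almost surely to $(\mu,\alpha,\beta)$. Then $\mu^0=\gamma$. Truncating the kernel and using monotone convergence,
\begin{equation}\label{eq:pair}
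\int_0^T\iint|x-y|^{-s_*}\dd\mu^t(x)\dd\mu^t(y)\dd t\leq\alpha.
\end{equation}
In particular $G_\mu\in L^1(\mathrm{d}\mu^t\dd t)$.

For a smooth vector field $\psi$ on $[0,T]\times\T^d$, symmetrization gives
\[
\int_0^T\frac1N\sum_i\psi(x_i)\cdot F_i\dd t=-\frac12\int_0^T\iint_{x\neq y}(\psi(x)-\psi(y))\cdot\nabla\g(x-y)\dd\mu_N^t\dd\mu_N^t\dd t.
\]
The kernel is continuous off the diagonal and is $O(|x-y|^{-s})$. Pairs at distance less than $\delta$ contribute at most $C_\psi\delta\alpha_N$, and at most $C_\psi\delta\alpha$ to the same integral for $\mu$. So this function of $\mu_N$ converges to $\int_0^T\langle\mu^t,\psi\cdot F_{\mu^t}\rangle\dd t$. By Cauchy--Schwarz the limit is at most $\alpha^{1/2}\|\psi\|_\mu$. Hence $\|F_\mu\|_\mu^2\leq\alpha$.

Let $L_N(\phi)$ be $L(\mu_N,\phi)$ with the self-interactions omitted. We have just shown that $L_N(\phi)\to L(\mu,\phi)$. By It\^o's formula,
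\begin{equation}\label{eq:ito}
\E\Big|L_N(\phi)-\int_0^T\frac1N\sum_ib_i\cdot\nabla\phi(x_i)\dd t\Big|^2\leq\frac{C_\phi}N.
\end{equation}
Since $b_i\cdot\nabla\phi\leq\sigma|\nabla\phi|^2+\frac1{4\sigma}|b_i|^2$, the positive part of $L_N(\phi)-\sigma\|\nabla\phi\|_{\mu_N}^2-\frac1{4\sigma}\beta_N$ tends to zero in probability. Using a countable $C^2$-dense set of $\phi$, we get $\sup_\phi S(\mu,\phi)\leq\frac\beta{4\sigma}$ almost surely. The last assertion of the proposition follows from \eqref{eq:ito} in the same way.

It remains to show that $\int_0^T\Dc(\mu^t)\dd t<\infty$. For $s<d-2$ this follows from \eqref{eq:pair}. In the Coulomb case we argue as in \cite{LL}. We know that $\mu$ solves \eqref{eq:mve} for some $b$ with $\|b\|_\mu<\infty$, so Lemma~\ref{lem:fisher} applies. For almost every $t$ we have $\sqrt{\mu^t}\in H^1(\T^3)$, and hence $\mu^t\in L^3\cap W^{1,3/2}$ and $F_{\mu^t}\in W^{1,3}$. Therefore
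\[\Dc(\mu^t)=\int\mu^t\,\nabla\cdot F_{\mu^t}=-\int\zeta^t\cdot F_{\mu^t}\dd\mu^t,\]
which is integrable in time.
\end{proof}

\subsection{Conditioned systems}

\begin{corollary}\label{cor:cond}
Let $N_k\to\infty$, and let $E_k\subset\Cs$ be Borel sets with $\liminf_kN_k^{-1}\log\P(\mu_{N_k}\in E_k)\geq-a>-\infty$. Then the laws of $\mu_{N_k}$ conditioned on $\mu_{N_k}\in E_k$ are tight. Under any limit law, $J_\gamma\leq a$ with positive probability.
\end{corollary}

\begin{proof}
We use the finite-entropy Girsanov theorem \cite{Leo}. If a law $\Q$ has finite relative entropy $H$ with respect to the law of \eqref{eq:SDE}, then under $\Q$ the particles form a controlled system with $\frac N{4\sigma}\E_\Q\beta_N\leq H$. The conditioned law has $H=-\log\P(\mu_{N_k}\in E_k)$. Thus Proposition~\ref{prop:limit} applies, and $\E\beta\leq4\sigma a$ by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Item~\ref{it:upper} in Theorem~\ref{thm:LDP}]
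Suppose the upper limit equals $-a>-\infty$. Apply Corollary~\ref{cor:cond} with $E_k=E$ along a subsequence that attains it. As $E$ is closed, every limit law is carried by $E$. Hence $\inf_EJ_\gamma\leq a$.
\end{proof}

\section{Mean-field limit}\label{sec:mf}

Call $(\nu,b)$ a \emph{regular pair} if $\nu\in\Cs$ solves \eqref{eq:mve} with drift $b$, $\nu^0=\gamma$, and
\[\nu\in L^\infty([0,T]\times\T^d),\qquad\nabla\nu\in L^1([0,T],L^\infty),\qquad b\in L^2([0,T],C^0).\]

\begin{proposition}\label{prop:LLN}
If $(\nu,b)$ is a regular pair, then controlled systems with $b_i^t=b^t(x_i^t)$ satisfy $\mu_N\to\nu$ in probability.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:limit}, it suffices to show that any $\mu\in\Fs$ solving \eqref{eq:mve} with drift $b$ equals $\nu$. We compare the two in $L^1$ by renormalization; see \cite{Por,FG,Ji} for related arguments.

Put $u:=F_\mu+b$, $h:=\mu-\nu$ and $\rho:=\mu+\nu$. By Lemma~\ref{lem:fisher}, $h^t\in L^1$ for all $t$. Since $\|F_{\mu^t}\|_{L^2(\T^d)}^2\leq C\Dc(\mu^t)$, both $|u|^2$ and $|u|^2\rho$ are integrable on $[0,T]\times\T^d$. We have
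\[\partial_th-\sigma\Delta h+\nabla\cdot(uh)=R:=\nabla\cdot(\nu\,\nabla\g*h).\]
Because $\nabla\g\in L^1$ and $\Delta\g$ is a finite measure, $\|R^t\|_{L^1}\leq C\|\nu^t\|_{W^{1,\infty}}\|h^t\|_{L^1}$.

Choose even convex $C^2$ functions $\varphi_\delta$ converging to $|\cdot|$, with $\varphi_\delta(0)=0$, $|\varphi_\delta'|\leq1$ and $\varphi_\delta''\leq\frac2\delta\one_{[-\delta,\delta]}$. Mollifying the equation and using Young's inequality,
\[
\int\varphi_\delta(h_\eps^t)\leq\int_0^t\|R^\tau\|_{L^1}\dd\tau+\frac1{4\sigma}\int_0^T\!\!\int\varphi_\delta''(h_\eps)\,|(uh)_\eps|^2.
\]
Now $|(uh)_\eps|^2\leq\rho_\eps(|u|^2\rho)_\eps$, and $\rho_\eps\leq\delta+2\|\nu\|_{L^\infty}$ where $|h_\eps|\leq\delta$. So the last integrand is uniformly integrable as $\eps\to0$, and its integral converges to
\[\int_0^T\!\!\int\varphi_\delta''(h)h^2|u|^2\leq2\delta\int_0^T\!\!\int|u|^2.\]
Letting $\delta\to0$ gives $\|h^t\|_{L^1}\leq C\int_0^t\|\nu^\tau\|_{W^{1,\infty}}\|h^\tau\|_{L^1}\dd\tau$. Gr\"onwall's lemma yields $h=0$.
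\end{proof}

\section{Density decay}\label{sec:decay}

We first work on $\R^d$, with $B_r:=B_r(0)$. In this section $\nu$ is a finite, positive, compactly supported measure with $\iint|x-y|^{-s-1}\dd\nu\dd\nu<\infty$. Define
\[
R\nu(x):=s\int\frac{x-y}{|x-y|^{s+2}}\dd\nu(y),\qquad\Ec(\nu):=\iint\frac{\mathrm{d}\nu(x)\dd\nu(y)}{|x-y|^s},\qquad\lambda(r):=\int\frac{r\dd\nu(y)}{(r+|y|)^{s+1}}.
\]
For locally bounded $\psi$, symmetrization gives
\begin{equation}\label{eq:virial}
\int\psi\cdot R\nu\dd\nu=\frac s2\iint\frac{(\psi(x)-\psi(y))\cdot(x-y)}{|x-y|^{s+2}}\dd\nu(x)\dd\nu(y).
\end{equation}

\subsection{Small-scale energy}

The integrand on the right of \eqref{eq:virial} is nonnegative when $\psi$ is the gradient of a convex function. The idea of testing a positive stress against a Brenier map is taken from Serre \cite{Serre}.

\begin{lemma}\label{lem:small}
Let $n:=\lfloor s\rfloor+1$ and $m:=\frac{n(s+1)}{n+1}$, so that $n-1\leq s<m<s+1$. If $\nu$ is supported in $B_1$ and $0<\rho\leq1$, then
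\[\Ec(\nu)\leq C\rho^{m-s}\int|R\nu|\dd\nu+\rho^{-s}\nu(\R^d)^2.\]
\end{lemma}

\begin{proof}
After a fixed dilation and translation, and by homogeneity, we may take $\nu$ to be a probability measure on $[0,1)^d$. For dyadic $\rho\leq1$, let $X(\rho):=\sum_Q\nu(Q)^2$, summed over the dyadic cubes of side $\rho$. Pairs at distance at most $\rho$ have $\nu\otimes\nu$-measure at most $3^dX(\rho)$. Summing over scales, it is enough to prove
\begin{equation}\label{eq:cubes}
\sup_\rho\rho^{-m}X(\rho)\leq C\int|R\nu|\dd\nu.
\end{equation}
Since $X(\rho)=O(\rho^{s+1})$, the supremum is attained. Fix a maximizer $\rho$ and write $X=X(\rho)$. Then $X\geq\rho^m$, and $X(\eps\rho)\leq\eps^mX$ for every dyadic $\eps\leq1$. We choose $\eps=\eps(d,s)$ below.

\emph{Step 1: good cubes.} Call a cube $Q$ of side $\rho$ good if
\[\nu(Q)\geq\tfrac14\rho^m\qquad\text{and}\qquad\sum_{Q'\subset Q}\nu(Q')^2\leq4\eps^m\nu(Q)^2,\]
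where $Q'$ runs over the dyadic subcubes of side $\eps\rho$. The cubes violating the first condition contribute at most $X/4$ to $X$, and so do those violating the second. Thus the good cubes contribute at least $X/2$. There are at most $4\rho^{-m}$ of them.

Let $Q$ be good. The $\eps\rho$-neighborhood of an affine $(n-1)$-plane meets at most $C\eps^{1-n}$ subcubes. By Cauchy--Schwarz it carries at most the fraction $C\eps^{(m+1-n)/2}$ of $\nu(Q)$. Fix $\eps$ so that this fraction is at most $\frac12$. Then the covariance matrix of $\nu|_Q/\nu(Q)$ has $n$ eigenvalues at least $c\rho^2$, while all its eigenvalues are at most $d\rho^2$. Some principal $n\times n$ minor is therefore at least $c\rho^{2n}$, and the corresponding block is at least $c\rho^2\mathrm{Id}$.

By the pigeonhole principle, one choice of block works for a family $\mathcal Q$ of good cubes with $\sum_{Q\in\mathcal Q}\nu(Q)^2\geq cX$. Write $x\mapsto\bar x\in\R^n$ for the projection onto these $n$ coordinates.

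\emph{Step 2: the test field.} The set $U:=\bigcup_{Q\in\mathcal Q}\bar Q\subset\R^n$ has volume at most $4\rho^{n-m}$. Transport the uniform measure on $U$ optimally to the uniform measure on the unit ball $B\subset\R^n$. By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Vil}, there is a convex $1$-Lipschitz $\varphi:\R^n\to\R$ with $\det\nabla^2\varphi=|B|/|U|$ almost everywhere on $U$. Here $\nabla^2\varphi$ is the absolutely continuous part of the Hessian. By the arithmetic--geometric mean inequality,
\[\operatorname{tr}\nabla^2\varphi\geq c\rho^{m/n-1}=c\rho^{s-m}\qquad\text{a.e. on }U.\]
Let $\tilde\varphi$ be the convolution of $\varphi$ with a mollifier that is at least $c\rho^{-n}$ on $[-\rho,\rho]^n$. On $\bar Q$ we have $\nabla^2\tilde\varphi\geq A_Q:=c\rho^{-n}\int_{\bar Q}\nabla^2\varphi$. The matrix $A_Q$ is positive semidefinite, with trace at least $c\rho^{s-m}$.

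Apply \eqref{eq:virial} to the gradient of $x\mapsto\tilde\varphi(\bar x)$, and keep only the pairs lying in a common cube of $\mathcal Q$:
\[
\int|R\nu|\dd\nu\geq c\rho^{-s-2}\sum_{Q\in\mathcal Q}\iint_{Q\times Q}A_Q(\bar x-\bar y)\cdot(\bar x-\bar y)\dd\nu\dd\nu\geq c\rho^{-s}\sum_{Q\in\mathcal Q}\nu(Q)^2\operatorname{tr}A_Q\geq c\rho^{-m}X.
\]
This is \eqref{eq:cubes}.
\end{proof}

\begin{lemma}\label{lem:cutoff}
Let $\Gamma:=\lambda(1)^2+\int_{B_1}|R\nu|\dd\nu$. There is a function $\chi$ with $\one_{B_{1/4}}\leq\chi\leq\one_{B_{1/2}}$ such that $\int|R(\chi\nu)|\chi\dd\nu\leq C\Gamma$.
\end{lemma}

\begin{proof}
Write $E(r):=\Ec(\one_{B_r}\nu)$. For $\frac14\leq r<r'\leq1$, take $\one_{B_r}\leq\chi\leq\one_{B_{(r+r')/2}}$ with Lipschitz constant at most $4/(r'-r)$. Then
\[|R(\chi\nu)(x)-\chi(x)R\nu(x)|\leq s\int\frac{|\chi(x)-\chi(y)|}{|x-y|^{s+1}}\dd\nu(y).\]
If $\chi(x)\neq0$ and $y\notin B_{r'}$, then $|x-y|\geq c(r'-r)(1+|y|)$. Also $\nu(B_1)\leq C\lambda(1)$. Hence
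\begin{equation}\label{eq:cut}
\int|R(\chi\nu)|\chi\dd\nu\leq\frac C{r'-r}E(r')+\frac C{(r'-r)^{s+1}}\Gamma.
\end{equation}
Apply Lemma~\ref{lem:small} to $\chi\nu$, with $\rho^{m-s}$ a small multiple of $r'-r$. For some $q=q(s)$ this gives
\[E(r)\leq\tfrac12E(r')+C(r'-r)^{-q}\Gamma.\]
Since $E(1)<\infty$, iterating along radii with geometrically decreasing gaps yields $E(\frac12)\leq C\Gamma$; see \cite[Lemma 6.1]{Giu}. Now use \eqref{eq:cut} with $r=\frac14$ and $r'=\frac12$.
\end{proof}

\subsection{Monotonicity and decay}

\begin{lemma}\label{lem:mono}
Assume \eqref{eq:P}. For every $\rho>0$,
\[\int_\rho^\infty\lambda(r)^2\frac{\mathrm{d}r}r\leq C\int(\rho+|x|)^{1-s}|R\nu(x)|\dd\nu(x).\]
\end{lemma}

The proof is in Appendix~\ref{app}. Here is the localized version.

\begin{proposition}\label{prop:local}
Assume \eqref{eq:P}. For $0<\rho\leq r/4$,
\begin{equation}\label{eq:local}
\int_\rho^r\lambda(r')^2\frac{\mathrm{d}r'}{r'}\leq C\lambda(r)^2+Cr\rho^{-s}\int_{B_r}|R\nu|\dd\nu.
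\end{equation}
\end{proposition}

\begin{proof}
By scaling we may take $r=1$. Let $\tilde\nu:=\chi\nu$ with $\chi$ from Lemma~\ref{lem:cutoff}, define $\tilde\lambda$ accordingly, and put $Y:=\int_\rho^1\tilde\lambda(r')^2\dd r'/r'<\infty$. We apply Lemma~\ref{lem:mono} to $\tilde\nu$. On $B_{1/2}\setminus B_{1/8}$ the weight $(\rho+|x|)^{1-s}$ is bounded. On $B_{1/8}$ it is at most $\rho^{-s}$, and there $|R\tilde\nu|\leq|R\nu|+C\lambda(1)$. Thus
\[
Y\leq C\Gamma+C\rho^{-s}\int_{B_1}|R\nu|\dd\nu+C\lambda(1)\int_{B_{1/8}}(\rho+|x|)^{1-s}\dd\tilde\nu.
\]
On $B_{1/8}$ we have $(\rho+|x|)^{1-s}\leq C\int_\rho^1r'(r'+|x|)^{-s-1}\dd r'$. So the last integral in the display is at most $C\int_\rho^1\tilde\lambda\leq CY^{1/2}$. Absorb it by Young's inequality, and conclude using $\lambda(r')\leq\tilde\lambda(r')+Cr'\lambda(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Let $A\geq8$ and $\rho=r/A$. Since $\lambda\geq c\lambda(\rho)$ on $[\rho,2\rho]$, Proposition~\ref{prop:local} gives
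\[\lambda(\rho)^2\leq C\lambda(r')^2+Cr\rho^{-s}\int_{B_r}|R\nu|\dd\nu\qquad\text{for }4\rho\leq r'\leq r.\]
Average over $r'$ with respect to $\mathrm{d}r'/r'$ and use \eqref{eq:local} again:
\begin{equation}\label{eq:eucl}
\lambda(r/A)^2\leq\frac C{\log(A/4)}\lambda(r)^2+CA^sr^{1-s}\int_{B_r}|R\nu|\dd\nu.
\end{equation}

Now let $\mu,x,r$ be as in the theorem. Take $x=0$, and let $\nu$ be the restriction of $\mu$ to $B_{1/8}$, viewed in $\R^d$. Then $|R\nu-F_\mu|\leq C$ holds $\mu$-almost everywhere on $B_{1/16}$, and $c\lambda(r')\leq\lambda_\mu(0,r')\leq C\lambda(r')+Cr'$ for $r'\leq1$. Since $r^{-s-1}\one_{B_r}\leq Ck_r$,
\[r^{1-s}\int_{B_r}|R\nu|\dd\nu\leq Cr\lambda_\mu(0,r)\big(1+P_r|F_\mu|(0)\big).\]
Insert these bounds into \eqref{eq:eucl}, fix $A$ large, and apply Young's inequality.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Regular trajectories and mollification}

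\begin{proposition}\label{prop:lower}
Let $\mu\in\Gs$ solve \eqref{eq:mve} with $\mu^0=\gamma$ and $\|b\|_\mu<\infty$. Then for every open $O\ni\mu$,
\[\liminf_{N\to\infty}\frac1N\log\P(\mu_N\in O)\geq-\frac1{4\sigma}\|b\|_\mu^2.\]
In particular, Item~\ref{it:partial} in Theorem~\ref{thm:LDP} holds.
\end{proposition}

\begin{proof}
Suppose first that $(\mu,b)$ is a regular pair. Girsanov's theorem gives a measure $\Q_N$, equivalent to $\P$, under which the particles form a controlled system with $b_i^t=b^t(x_i^t)$. Its relative entropy is $H(\Q_N|\P)=\frac N{4\sigma}\E_{\Q_N}\|b\|_{\mu_N}^2$. By Proposition~\ref{prop:LLN}, $\Q_N(\mu_N\in O)\to1$ and $\frac1NH(\Q_N|\P)\to\frac1{4\sigma}\|b\|_\mu^2$. The claim follows from the entropy inequality
\[-\Q_N(\mu_N\in O)\log\P(\mu_N\in O)\leq H(\Q_N|\P)+\log2.\]

In general we use the approximation of \cite[Proposition 6.3]{HC}. With $u:=F_\mu+b$, set
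\begin{align*}
\nu^t&:=\Phi^t*\gamma,&\tilde b^t&:=-F_{\nu^t}&&(0\leq t\leq\eps),\\
\nu^{t+\eps}&:=\mu_\eps^t,&\tilde b^{t+\eps}&:=\frac{(u^t\mu^t)_\eps}{\mu_\eps^t}-F_{\mu_\eps^t}&&(0<t\leq T-\eps).
\end{align*}
Since $\|\nabla\Phi^t*\gamma\|_{L^\infty}\leq Ct^{-1/2}$ and $\min\Phi^\eps>0$, $(\nu,\tilde b)$ is a regular pair. Also $\nu\to\mu$ in $\Cs$ as $\eps\to0$. It remains to show that $\limsup_{\eps\to0}\|\tilde b\|_\nu\leq\|b\|_\mu$.

The interval $[0,\eps]$ contributes $O(\eps)$ to $\|\tilde b\|_\nu^2$. Let $X$ have law $\mu^t$, let $\xi$ be an independent standard Gaussian vector, and put $Y:=X+\sqrt{2\sigma\eps}\,\xi$. Then $Y$ has law $\nu^{t+\eps}$, and
\[\tilde b^{t+\eps}(Y)=\E\big[b^t(X)+F_{\mu^t}(X)-F_{\mu_\eps^t}(Y)\,\big|\,Y\big].\]
From $|(\nabla\g)_\eps(z)|\leq C(\sqrt\eps+|z|)^{-s-1}$ we get
\[\big|(\nabla\g)_\eps(z+\sqrt{2\sigma\eps}\,\xi)\big|\leq C(1+|\xi|)^{s+1}|z|^{-s-1}.\]
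Hence $F_{\mu_\eps^t}(Y)$ is dominated by $C(1+|\xi|)^{s+1}G_{\mu^t}(X)$, and it converges to $F_{\mu^t}(X)$ whenever this bound is finite. As $\mu\in\Gs$, dominated convergence gives $\int_0^T\E|F_{\mu^t}(X)-F_{\mu_\eps^t}(Y)|^2\dd t\to0$. Jensen's inequality finishes the proof.
\end{proof}

\subsection{Smearing concentrated mass}

This subsection proves the following approximation result.

\begin{proposition}\label{prop:smear}
Assume the conclusion of Theorem~\ref{thm:decay}. Let $\mu\in\Fs$ solve \eqref{eq:mve} with $\|b\|_\mu<\infty$. For all large $\Lambda$ there is $\nu_\Lambda\in\Gs$ with $\nu_\Lambda^0=\gamma$, solving \eqref{eq:mve} with a drift $b_\Lambda$, such that
\[\nu_\Lambda\to\mu\ \text{ in }\Cs\qquad\text{and}\qquad\limsup_{\Lambda\to\infty}\|b_\Lambda\|_{\nu_\Lambda}\leq\|b\|_\mu.\]
\end{proposition}

We suppress the time variable, and write $F,G,W$ for $F_\mu,G_\mu,W_\mu$. Estimates are meant for almost every $t$. Let $u:=F+b$, take $\zeta$ from Lemma~\ref{lem:fisher}, and set $v:=u-\sigma\zeta$. Then $\partial_t\mu+\nabla\cdot(v\mu)=0$. Put
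\[D:=\partial_t+v\cdot\nabla,\qquad V:=|v|+Mv,\qquad f:=1+MF.\]
By the maximal inequality, the norms $\|V\|_\mu$, $\|f\|_\mu$ and $\|Mf\|_\mu$ are finite.

Let $r_j:=A^{-j}r_0$, with $r_0\leq\frac1{16}$ to be fixed shortly. Abbreviate $k_j:=k_{r_j}$ and $P_j:=P_{r_j}$, and define
\[G_j:=k_j*\mu,\qquad\lambda_j:=r_jG_j\quad(j\geq0),\qquad e_j:=\big(\lambda_j-\tfrac12\lambda_{j-1}\big)_+\quad(j\geq1).\]
Thus $e_j$ measures the failure of the density ratio to decay at scale $r_j$. Let $U_j$ be the open $r_j$-neighborhood of $\{e_j>0\}$. We have $A^{-1}\lambda_{j-1}\leq\lambda_j\leq A^s\lambda_{j-1}$. Moreover, if $|x-y|\leq2r_j$ and $i\leq j$, then $k_i(x-\cdot)\leq Ck_i(y-\cdot)$. So $G_i$ and $P_i|F|$ take comparable values at $x$ and $y$.

\begin{lemma}\label{lem:scales}
With constants independent of $r_0$, for $x\in U_j$,
\begin{equation}\label{eq:active}
G_j(x)\leq Cf(x),\qquad\lambda_j(x)\leq Cr_j^{-s}\mu(B_{Cr_j}(x))\leq Cr_j^2W(x).
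\end{equation}
For every $x$ and $i\geq j$,
\begin{equation}\label{eq:iter}
\lambda_i(x)\leq C4^{j-i}r_j(G_j+f)(x),\qquad\int_{B_{4r_j}(x)}\frac{\mathrm{d}\mu(y)}{|x-y|^s}\leq Cr_j(G_j+f)(x).
\end{equation}
\end{lemma}

\begin{proof}
Take $y\in B_{r_j}(x)$ with $\lambda_{j-1}(y)<2\lambda_j(y)$. Then \eqref{eq:decay} gives $G_j(y)\leq C(1+P_{j-1}|F|(y))$. Also $G_{j-1}(y)\leq\frac14G_j(y)$, because $A\geq8$. Since $k_j\leq2k_{j-1}+r_j^{-s-1}\one_{B_{Cr_j}}$, it follows that $G_j(y)\leq2r_j^{-s-1}\mu(B_{Cr_j}(y))$. Passing from $y$ to $x$ proves \eqref{eq:active}.

Iterating \eqref{eq:decay} gives $\lambda_i\leq4^{j-i}\lambda_j+Cf\sum_{l=j+1}^i4^{l-i}r_l$, which implies the first bound in \eqref{eq:iter}. The second follows from $|z|^{-s}\leq C\sum_{i\geq j}r_ik_i(z)$ for $|z|\leq4r_j$.
\end{proof}

Apply \eqref{eq:active} to the measure $\gamma$. If its set $U_j$ is nonempty, then $c\leq G_j\leq C\|\gamma\|_{L^\infty}r_j^{d-s-1}$ there. We fix $r_0$ so small that this is impossible. Then all $e_j$ vanish at time $0$. From now on constants may depend on $r_0$, but not on $\Lambda$, $j$ or $t$.

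\subsubsection{The weights}

For $\Lambda\geq r_0^{-s}$ define
\[
E_j:=\Lambda^{-2}\sum_{i=1}^je_i^2,\qquad a_j:=\exp(-E_j),\qquad q_j:=a_{j-1}-a_j,\qquad a_\infty:=\lim_{j\to\infty}a_j.
\]
Then $a_\infty+\sum_{j\geq1}q_j=1$. The fraction $q_j(x)$ of the mass at $x$ will be smeared at scale $r_j$. We also write $\ell_j:=\lambda_j/\Lambda$ and $\Sigma_j:=\sum_{i=0}^j\ell_i^2$.

\begin{lemma}\label{lem:weights}
There is $c_0>0$ such that $p_j:=\ell_j^2\exp(-c_0\Sigma_j)\one_{U_j}$ and $\Pi:=\sum_{j\geq1}p_j$ satisfy
\begin{gather}
\sup_{B_{r_j}(x)}\big(q_j+r_j|\nabla q_j|\big)\leq Cp_j(x),\label{eq:w1}\\
r_j^2|\nabla q_j|^2\leq Cp_jq_j,\qquad r_j^2|Dq_j|^2\leq Cp_jq_jV^2,\label{eq:w2}\\
\sum_{j\geq1}r_j^{-2}p_j\leq CW/\Lambda,\qquad|\nabla a_j|^2\leq Ca_jW/\Lambda,\label{eq:w3}\\
\Pi\leq C\min(1,G^2/\Lambda^2),\qquad a_\infty G^2\leq C\Lambda W.\label{eq:w4}
\end{gather}
\end{lemma}

\begin{proof}
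We have $\ell_0\leq1$ and $\lambda_i\leq\frac12\lambda_{i-1}+e_i$. Minkowski's inequality gives $\Sigma_j\leq4(1+E_j)$. Since $\Sigma_j\leq C\Sigma_{j-1}$,
\begin{equation}\label{eq:a}
a_j\leq a_{j-1}\leq C\exp(-c\Sigma_j).
\end{equation}
The bound $|\nabla k_i|\leq Ck_i/r_i$ and the continuity equation give $|\nabla\lambda_i|\leq C\lambda_i/r_i$ and $|D\lambda_i|\leq C\lambda_iV/r_i$. Hence $|\nabla(e_i^2)|\leq Ce_i\lambda_i/r_i$. As $e_i\leq\lambda_i$, this implies $|\nabla E_{j-1}|\leq C\Sigma_j/r_j$. Next,
\[
a_j\Lambda^{-2}e_j^2\leq q_j\leq a_{j-1}\Lambda^{-2}e_j^2,\qquad\nabla q_j=-q_j\nabla E_{j-1}+a_j\Lambda^{-2}\nabla(e_j^2).
\]
Therefore
\[
q_j\leq a_{j-1}\ell_j^2\one_{\{e_j>0\}},\qquad r_j^2|\nabla q_j|^2\leq Cq_j\,a_{j-1}\ell_j^2(1+\Sigma_j^2)\one_{\{e_j>0\}}.
\]
The same computation applies to $D$, with an extra factor $V^2$ on the right. Now use \eqref{eq:a} and the fact that $\ell_j$ and $\Sigma_j$ vary by a bounded factor on $B_{r_j}(x)$. This gives \eqref{eq:w1} and \eqref{eq:w2} for small $c_0$.

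By \eqref{eq:active}, $p_j\leq C\min(1,r_j^4W^2/\Lambda^2)$. Summing two geometric series gives the first bound in \eqref{eq:w3}. For the second, Cauchy--Schwarz and \eqref{eq:a} yield
\[|\nabla a_j|^2\leq Ca_j^2\Sigma_j\sum_{i=1}^jr_i^{-2}\ell_i^2\one_{U_i}\leq Ca_j\sum_{i=1}^jr_i^{-2}p_i.\]

Comparison with an integral gives $\Pi\leq\int_0^{\Sigma_\infty}\exp(-c_0y)\dd y$, and $\Sigma_\infty\leq CG^2/\Lambda^2$. This is the first bound in \eqref{eq:w4}. Finally, $\mu(B_r(x))\leq C\Lambda\Sigma_\infty^{1/2}r^s$ for all $r>0$. As in Hedberg's inequality,
\[
G(x)=(s+1)\int_0^\infty\frac{\mu(B_r(x))}{r^{s+2}}\dd r\leq C\int_0^\infty\min\big(W,\Lambda\Sigma_\infty^{1/2}r^{-2}\big)\dd r\leq C\big(\Lambda\Sigma_\infty^{1/2}W\big)^{1/2}.
\]
Together with \eqref{eq:a}, this proves the second bound.
\end{proof}

\subsubsection{The smeared trajectory and its force}

Define $\kappa\in(1,2)$ by $A^\kappa=A^2/4$, and let
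\[
K(x):=\frac\kappa{|\mathbb S^{d-1}|}|x|^{\kappa-d}\one_{B_1}(x),\qquad Z(x):=\frac1{|\mathbb S^{d-1}|}\frac x{|x|^d}(1-|x|^\kappa)\one_{B_1}(x).
\]
Put $K_j:=r_j^{-d}K(\cdot/r_j)$ and $Z_j:=r_j^{1-d}Z(\cdot/r_j)$. Then $K_j$ is a probability density, and
\begin{equation}\label{eq:Z}
\nabla\cdot Z_j=\delta_0-K_j,\qquad\|Z_j\|_{L^1}\leq Cr_j,\qquad\Bc(Z_j|K_j)\leq Cr_j^2.
\end{equation}
The last bound requires $\kappa<2$, which is the reason for using a singular kernel. Define
\[\omega:=\sum_{j\geq1}K_j*(q_j\mu),\qquad\nu=\nu_\Lambda:=a_\infty\mu+\omega.\]

\begin{lemma}\label{lem:force}
We have $G_\nu\leq CG$ everywhere, and
\[\int|F_\nu-F|^2\dd\mu+\int G^2\dd\omega\leq C\int\Pi\,\big(|F|+f+Mf\big)^2\dd\mu.\]
\end{lemma}

\begin{proof}
Since $0<s<d-1$,
\begin{equation}\label{eq:comp}
\int_{\R^d}|y-z|^{1-d}|y-z'|^{-s-1}\dd y=C|z-z'|^{-s}.
\end{equation}
Because $K_j\leq Cr_j^{-1}|x|^{1-d}\one_{B_{r_j}}$, it follows that
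\begin{equation}\label{eq:Kconv}
\big(K_j*|\cdot|^{-s-1}\big)(z)\leq C\min\big(|z|^{-s-1},r_j^{-1}|z|^{-s}\big).
\end{equation}
This gives $G_\nu\leq CG$.

\emph{Step 1: the change in the force.} Where $G$ is finite, $F_\nu-F=\sum_j(\nabla\g-K_j*\nabla\g)*(q_j\mu)$. By \eqref{eq:Kconv}, the $j$th kernel differs from $\one_{B_{r_j}}\nabla\g$ by at most $Cr_j^{-1}|z|^{-s}\one_{B_{r_j}}+Ck_j$. Also
\[\Big|\int_{B_{r_j}(x)}\nabla\g(x-y)\dd\mu(y)\Big|\leq|F(x)|+CG_j(x).\]
In the integral against $\one_{B_{r_j}}\nabla\g$, write $q_j(y)=q_j(x)+(q_j(y)-q_j(x))$ and use \eqref{eq:w1}. The $j$th term is then at most
\[Cp_j(x)\Big(|F(x)|+G_j(x)+\frac1{r_j}\int_{B_{r_j}(x)}\frac{\mathrm{d}\mu(y)}{|x-y|^s}\Big)+Ck_j*(q_j\mu)(x).\]
Since $p_j$ vanishes off $U_j$, Lemma~\ref{lem:scales} gives
\[|F_\nu-F|\leq C\Pi\,(|F|+f)+C\sum_jk_j*(q_j\mu).\]
We bound the last sum by duality. For $0\leq\phi\in L^2(\mu)$,
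\[
\int\phi\sum_jk_j*(q_j\mu)\dd\mu=\sum_j\int q_jG_j\,P_j\phi\dd\mu\leq C\int\Pi f\,M\phi\dd\mu\leq C\|\Pi f\|_{L^2(\mu)}\|\phi\|_{L^2(\mu)}.
\]
As $\Pi^2\leq C\Pi$, the bound on $F_\nu-F$ follows.

\emph{Step 2: the force on the smeared mass.} Fix $x\in U_j$ and $i\geq j$, and put $B:=B_{2r_i}(x)$. On $B_{r_i}(x)$, the mass outside $B$ contributes at most $CG_i(x)$ to $G$. For the mass inside $B$ we expand the square. Because $s\leq d-2$, we have $|y-z|^{-s-1}\leq Cr_i^{d-s-2}|y-z|^{1-d}$ for $y,z\in B$. By \eqref{eq:comp} and \eqref{eq:iter},
\begin{align*}
r_i^{-d}\int_{B_{r_i}(x)}G(y)^2\dd y&\leq CG_i(x)^2+Cr_i^{-s-2}\iint_{B\times B}\frac{\mathrm{d}\mu(z)\dd\mu(z')}{|z-z'|^s}\\
&\leq CG_i(x)^2+Cr_i^{-s-1}\int_B(G_i+f)\dd\mu\leq CG_i(x)\big(G_i(x)+Mf(x)\big).
\end{align*}
Lemma~\ref{lem:scales} gives $G_i(x)\leq C(A/4)^{i-j}f(x)$. Moreover $K_j\leq C\sum_{i\geq j}A^{-\kappa(i-j)}r_i^{-d}\one_{B_{r_i}}$, and $A^{-\kappa}(A/4)^2=\frac14$. Summing over $i$, we get $K_j*(G^2)\leq C(f+Mf)^2$ on $U_j$. Therefore
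\[\int G^2\dd\omega=\sum_j\int q_j\,K_j*(G^2)\dd\mu\leq C\int\Pi\,(f+Mf)^2\dd\mu.\qedhere\]
\end{proof}

\subsubsection{The cost of the smeared trajectory}

\begin{proof}[Proof of Proposition~\ref{prop:smear}]
Each $\nu^t$ is a probability measure, and $\nu^0=\gamma$ by the choice of $r_0$. We have $\nu-\mu=\sum_j(K_j-\delta_0)*(q_j\mu)$. Each term is weakly continuous in time. Since $\lambda_j\leq r_j^{-s}$, its pairing with a $1$-Lipschitz function is at most $r_j\min(1,\Lambda^{-2}r_j^{-2s})$. So $\nu\in\Cs$, and $\nu\to\mu$ in $\Cs$ as $\Lambda\to\infty$. Lemma~\ref{lem:force}, \eqref{eq:w4} and \eqref{eq:W} show that $\nu\in\Gs$.

Each $q_j$ is a $C^1$ function of $G_0,\dots,G_j$, so it lies in $W^{1,1}([0,T],C^0)\cap C([0,T],C^1)$. Such functions are admissible in the continuity equation, by mollification. Hence
\[\partial_t(q_j\mu)+\nabla\cdot(q_jv\mu)=\mu Dq_j,\qquad\nabla(q_j\mu)=(q_j\zeta+\nabla q_j)\mu.\]
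By Lemma~\ref{lem:weights}, $\sum_jr_j|Dq_j|\leq CV$ and $\sum_j|\nabla q_j|\leq CW/\Lambda$. So the series below converge in $L^1$. Define $\nabla a_\infty:=-\sum_j\nabla q_j=\lim_j\nabla a_j$; it obeys the second bound in \eqref{eq:w3}. Summing over $j$, and using \eqref{eq:Z} and $v+\sigma\zeta=u$, we obtain
\[\partial_t\nu-\sigma\Delta\nu+\nabla\cdot(F_\nu\nu+\mathbf m_1+\mathbf m_2)=0,\]
where
\begin{align*}
\mathbf m_1&:=\big(a_\infty(b+F-F_\nu)+\sigma\nabla a_\infty\big)\mu,\\
\mathbf m_2&:=\sum_j\Big(K_j*\big((q_ju+\sigma\nabla q_j)\mu\big)+Z_j*(\mu Dq_j)\Big)-F_\nu\omega.
\end{align*}
Set
\[\eps_\Lambda:=\int_0^T\!\!\int\Big(\Pi\,\big(|u|+V+|F|+f+Mf\big)^2+\frac W\Lambda\Big)\dd\mu^t\dd t.\]
By \eqref{eq:w4}, $\Pi$ is uniformly bounded and tends to zero $\mathrm{d}\mu^t\dd t$-almost everywhere as $\Lambda\to\infty$. The other functions in the integrand do not depend on $\Lambda$. So $\eps_\Lambda\to0$ by dominated convergence and \eqref{eq:W}.

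Lemma~\ref{lem:force} and \eqref{eq:w3} give
\[\int_0^T\Bc(\mathbf m_1|a_\infty\mu)\dd t\leq\big(\|b\|_\mu+C\eps_\Lambda^{1/2}\big)^2.\]
By \eqref{eq:B}, \eqref{eq:Z} and $|F_\nu|\leq CG$,
\[
\Bc(\mathbf m_2|\omega)\leq C\sum_j\int_{\{q_j>0\}}\Big(q_j|u|^2+\frac{|\nabla q_j|^2+r_j^2|Dq_j|^2}{q_j}\Big)\dd\mu+C\int G^2\dd\omega.
\]
The time integral of the right side is at most $C\eps_\Lambda$, by Lemmas~\ref{lem:weights} and~\ref{lem:force}. By \eqref{eq:B} once more, $\mathbf m_1+\mathbf m_2=b_\Lambda\nu$ for a vector field with $\|b_\Lambda\|_\nu^2\leq(\|b\|_\mu+C\eps_\Lambda^{1/2})^2+C\eps_\Lambda$.
\end{proof}

\subsection{The full lower bound}

\begin{proof}[Proof of Item~\ref{it:full} in Theorem~\ref{thm:LDP}]
Let $\mu\in O$ with $J_\gamma(\mu)<\infty$, and choose $b$ in \eqref{eq:mve} with $J_\gamma(\mu)=\frac1{4\sigma}\|b\|_\mu^2$. The trajectories $\nu_\Lambda$ of Proposition~\ref{prop:smear} lie in $O$ for large $\Lambda$. Apply Proposition~\ref{prop:lower} to them and let $\Lambda\to\infty$. This gives
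\[\liminf_{N\to\infty}\frac1N\log\P(\mu_N\in O)\geq-J_\gamma(\mu).\]

Now suppose that $J_\gamma(\rho_k)\leq a$ for all $k$, and let $E_k$ be the open ball of radius $1/k$ around $\rho_k$ in $\Cs$. By the lower bound there are $N_k\to\infty$ with $\P(\mu_{N_k}\in E_k)\geq\exp(-N_k(a+1/k))$. By Corollary~\ref{cor:cond}, the conditioned laws converge along a subsequence. They are within Prokhorov distance $1/k$ of $\delta_{\rho_k}$. So the limit is a Dirac mass $\delta_\rho$, and $\rho_k\to\rho$ along that subsequence. The corollary also gives $J_\gamma(\rho)\leq a$. Hence $\{J_\gamma\leq a\}$ is compact.
\end{proof}

\appendix

\section{The monotonicity inequality}\label{app}

We diagonalize the quadratic form \eqref{eq:virial} for $\psi(x)=x/|x|^s$, using the Mellin transform and spherical harmonics. Weighted positivity of this kind goes back to Maz'ya. Eilertsen \cite{Eil} studied it for a different form associated with the fractional Laplacian.

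For $\tau>0$ and $x\geq0$ let $\theta(x):=\arg(x+i\tau)\in(0,\frac\pi2]$. Then $\theta''(x)=2x\tau/(x^2+\tau^2)^2$, so $\theta$ is convex. For an integer $\ell\geq0$ and $a,b>0$, put $x_j:=\ell+2j$ and
\begin{align*}
\Theta_\ell(a,b)&:=\sum_{j\geq0}\big(\theta(x_j)-\theta(x_j+a)-\theta(x_j+b)+\theta(x_j+a+b)\big)\\
&\phantom{:}=\sum_{j\geq0}\int_0^a\!\!\int_0^b\theta''(x_j+y+y')\dd y'\dd y.
\end{align*}

\begin{lemma}\label{lem:phase}
Under \eqref{eq:P}, $0<\Theta_\ell(s,d-s)<\pi$ for all $\ell\geq0$ and $\tau>0$.
\end{lemma}

\begin{proof}
The function $\Theta_\ell$ is positive, symmetric, and increasing in each argument. When $b=2n$ is an even integer, the sum telescopes:
\[
\Theta_\ell(a,2n)=\sum_{j<n}\big(\theta(x_j)-\theta(x_j+a)\big)\leq\Theta_0(a,2n)=\sum_{j<n}\arg\big(\tau^2+2j(2j+a)+ia\tau\big).
\]
Each term is less than $\frac\pi2$. Taking $n=2$ settles the case $\min(s,d-s)\leq4$.

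If $d\leq19$, convexity of $\theta$ gives $\Theta_\ell(s,d-s)\leq\Theta_\ell(\frac d2,\frac d2)\leq\Theta_0(\frac{19}2,10)$. With $y=\tau^2$, the last quantity is an argument of
\[Y:=\prod_{c\in\{0,23,54,93,140\}}\big(y+c+\tfrac{19}2i\tau\big).\]
It is positive, continuous in $\tau$, and tends to $0$ as $\tau\to\infty$. It therefore stays below $\pi$ provided $\operatorname{Im}Y>0$ for all $\tau>0$. Expanding the product gives the exact identity
\[\frac{2\operatorname{Im}Y}{19\tau}=5y^4+337.5\,y^3-7155.9375\,y^2-322468.75\,y+16170840.\]
By the arithmetic--geometric mean inequality,
\[5y^4+2.6\cdot10^6\geq7200\,y^2,\qquad337.5\,y^3+5\cdot10^6+5\cdot10^6\geq6\cdot10^5\,y.\]
So the polynomial is positive for $y\geq0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
\emph{Step 1: smooth densities.} We show that for $\nu\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:smooth}
\int|x|^{-s}x\cdot R\nu(x)\,\nu(x)\dd x\geq c\int_0^\infty\lambda(r)^2\frac{\mathrm{d}r}r.
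\end{equation}
Write $x=e^t\omega$ with $\omega\in\mathbb S^{d-1}$, and $\nu(x)=|x|^{s-d}h(t,\omega)$. Then $h\in L^2(\R\times\mathbb S^{d-1})$ and $x\cdot R\nu(x)=\mathcal Th(t,\omega)$, where
\[
\mathcal Th(t,\omega):=\iint\mathsf k(t-t',\omega,\omega')h(t',\omega')\dd t'\dd\omega',\qquad\mathsf k(t,\omega,\omega'):=s\,\frac{e^t\omega\cdot(e^t\omega-\omega')}{|e^t\omega-\omega'|^{s+2}}.
\]
The left side of \eqref{eq:smooth} equals $\langle\mathcal Th,h\rangle$. The kernel $\mathsf k$ is locally integrable since $s+1<d$. It is $O(e^t)$ as $t\to-\infty$ and $O(e^{-st})$ as $t\to\infty$, and it depends on $\omega,\omega'$ only through $\omega\cdot\omega'$. So $\mathcal T$ is bounded on $L^2$. For each spherical harmonic $Y_\ell$ of degree $\ell$, it multiplies $e^{(z-s)t}Y_\ell(\omega)$ by a number $\mathsf t_\ell(z)$, which is analytic in the strip $0<\operatorname{Re}z<s+1$.

For $0<\operatorname{Re}z<d$, the Fourier transform of $|x|^{z-d}Y_\ell$ is
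\[i^{-\ell}\pi^{d/2-z}\frac{\Gamma(\frac{\ell+z}2)}{\Gamma(\frac{\ell+d-z}2)}|\xi|^{-z}Y_\ell;\]
see \cite[Chapter IV, Theorem 4.1]{SW}. Hence, for $0<\operatorname{Re}z<s$,
\[
|\cdot|^{-s}*\big(|x|^{z-d}Y_\ell\big)=\mathsf m_\ell(z)|x|^{z-s}Y_\ell,\qquad\mathsf m_\ell(z):=\frac{\pi^{d/2}\Gamma(\frac{d-s}2)}{\Gamma(\frac s2)}\,\frac{\Gamma(\frac{\ell+z}2)\Gamma(\frac{\ell+s-z}2)}{\Gamma(\frac{\ell+d-z}2)\Gamma(\frac{\ell+d-s+z}2)}.
\]
Applying $-x\cdot\nabla$ gives $\mathsf t_\ell(z)=(s-z)\mathsf m_\ell(z)$. This extends to the whole strip by analyticity.

Let $z=s+i\tau$ with $\tau>0$. Since $\Gamma(\bar w)$ and $1/\Gamma(w)$ have the same argument, $\mathsf m_\ell(z)$ has the same argument as
\[
\frac{\Gamma(\frac{\ell+s+i\tau}2)\Gamma(\frac{\ell+d-s+i\tau}2)}{\Gamma(\frac{\ell+i\tau}2)\Gamma(\frac{\ell+d+i\tau}2)}=\prod_{j\geq0}\frac{(x_j+i\tau)(x_j+d+i\tau)}{(x_j+s+i\tau)(x_j+d-s+i\tau)},
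\]
where we used Euler's product formula. By Lemma~\ref{lem:phase},
\[\operatorname{Re}\mathsf t_\ell(s+i\tau)=\tau\,|\mathsf m_\ell(s+i\tau)|\sin\Theta_\ell(s,d-s)>0.\]
The left side is continuous and even in $\tau$.

For $\ell=0$ we need a lower bound. We have $\mathsf t_0(s)>0$, because $(s-z)\Gamma(\frac{s-z}2)\to2$ as $z\to s$. As $\tau\to\infty$, Stirling's formula shows that $|\mathsf m_0(s+i\tau)|$ is comparable to $\tau^{s-d}$. Comparing $\sum_j\theta''(2j+y+y')$ with an integral shows that $\tau\Theta_0(s,d-s)\to s(d-s)/2$. Therefore $\operatorname{Re}\mathsf t_0(s+i\tau)\geq c(1+|\tau|)^{s-d}$ on $\R$. With $h_0(t):=\int h(t,\omega)\dd\omega$, Plancherel's theorem gives
\[\langle\mathcal Th,h\rangle\geq c\int_\R(1+|\tau|)^{s-d}|\widehat{h_0}(\tau)|^2\dd\tau.\]
Finally, $t\mapsto\lambda(e^t)$ is the convolution of $h_0$ with the Schwartz function $e^t(1+e^t)^{-s-1}$. This proves \eqref{eq:smooth}.

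\emph{Step 2: general measures.} Let $\eta^\eps$ be a standard mollifier supported in $B_\eps$, with $\eps\leq\rho$. Apply \eqref{eq:smooth} to $\tilde\nu:=\eta^\eps*\nu$, with the origin moved to a point $z\in B_\rho$. For $r\geq\rho$, the mollification and the change of origin alter $\lambda(r)$ by a bounded factor. Averaging in $z$ against $\eta^\rho$, we get
\[c\int_\rho^\infty\lambda(r)^2\frac{\mathrm{d}r}r\leq\int\psi\cdot R\tilde\nu\dd\tilde\nu,\qquad\psi:=\eta^\rho*\big(x|x|^{-s}\big).\]
The field $\psi$ is smooth, and $|\psi(x)|\leq C(\rho+|x|)^{1-s}$. The kernel in \eqref{eq:virial} is then continuous off the diagonal and locally $O(|x-y|^{-s})$. Its mollifications obey the same bound uniformly in $\eps$. By dominated convergence, the right side tends to $\int\psi\cdot R\nu\dd\nu$ as $\eps\to0$.
\end{proof}

\begin{remark}
The bound $d\leq19$ is the limit of this argument for the whole range of $s$. For $(d,s)=(20,10)$ and $\tau^2=32$, the expansion used in Lemma~\ref{lem:phase} gives $\sin\Theta_0(10,10)<0$. The form $\langle\mathcal Th,h\rangle$ is then indefinite on signed densities. This does not disprove \eqref{eq:decay}, which concerns positive measures.
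\end{remark}

\end{document}
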